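# Exactly perfect inline twin-beam squeezers from a pump phase step

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perfect inline squeezer squeezes one temporal mode of each beam and acts as the identity on all others. The known double pass design with symmetric group-velocity matching has matched input and output modes, but it is only approximately single-mode. We give a design that is exactly perfect at any gain. It uses the same type-II double pass, operated at the dark fringe with the pump group-velocity matched to one polarization. The pump is a continuous wave with a single phase step. For any poling, the Bloch-Messiah decomposition then reduces to the singular-value decomposition of a Hankel operator. For hyperbolic-cosecant poling only one pair of modes is squeezed, and these are one-sided exponential pulses that do not depend on the gain. We prove that this is the only perfect double pass, and that symmetric group-velocity matching never gives exact spectral purity. Finite crystals and finite pump pulses approach the ideal device with explicit error bounds.

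## I. Introduction

Many protocols need squeezing as a gate that acts on a given state of a travelling pulse. Examples include continuous-variable information processing [1], the manipulation of non-Gaussian states [2] and SU(1,1) interferometry [3]. A parametric amplifier used in this way is an inline squeezer. In general it squeezes many temporal modes at once and returns its input in a different mode.

Houde and Quesada [4] called an inline squeezer perfect if it squeezes a single mode, returns it with the same shape and leaves the other modes unaffected. They showed that a double pass with a polarization swap has identical input and output modes under symmetric group-velocity matching (SGVM). From a symmetry argument for real, frequency-symmetric pumps, they also concluded that SGVM is required. Their mode matching is exact, but the spectral purity rests on numerical results for Gaussian pumps and poling [5] and is approximate. Gaussians give a separable joint amplitude at low gain [6], and time ordering populates further modes as the gain grows [7].

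To our knowledge, no exactly perfect waveguided squeezer has been reported. Dividing an interaction into weak stages removes time ordering only in the limit of many stages, as shown for frequency conversion [8,9]. The Schmidt number of a single pass can approach one at very high gain [10,11], but this shows only that one mode outgrows the others. Presutti and Yanagimoto [12] trap a mode with a sign-changing frequency-conversion coupling and amplify it without changing its shape. They note that unbound modes can still be squeezed.

In this paper we keep the geometry and the equations of motion of Ref. [4] and change the operating point. We set the phase between the passes so that the second pass undoes the first, and we break this cancellation with one phase step in the pump. We obtain three results.

1. *An exactly perfect squeezer.* Let the pump travel at the group velocity of one polarization. The input and output modes are then identical for every poling. For a poling envelope $\lambda/\sinh(\lambda s+c)$, where $s$ measures the distance from the mirror, the device squeezes one pair of modes and is the identity on all others. Every squeezing parameter can be reached with the same mode shapes.
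2. *Uniqueness.* No other pump, poling, relative phase or set of group velocities gives a perfect double pass. In particular, the SGVM double pass is never exactly spectrally pure.
3. *Finite devices.* The exact solution has an exponentially decaying poling tail and a pump of constant intensity, and by uniqueness neither can be avoided. We bound the error made by truncating them.

Several ingredients have precedents. Pair creation can be cancelled by a second pass [13]. At low gain, interference between crystals with a polarization rotation [14] and between two pump pulses [15] has been used to shape photon pairs. Matching the pump to one polarization is an established way to generate pure heralded photons [16]. Coupling profiles with a rational frequency response are familiar from grating synthesis [17]. That a single pole gives a Hankel operator of rank one is the simplest case of Kronecker's theorem [18], and the same mechanism underlies minimal electronic excitations [19].

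Section II defines a perfect squeezer in terms of the propagator, and Sec. III sets up the model. Section IV constructs the squeezer and Sec. V proves that it is unique. Section VI treats finite devices, and Sec. VII concludes. Table I lists the assumptions of each part.

| Section | Group velocities | Pump | Poling |
|---|---|---|---|
| IV A | pump matched to one polarization | phase step | arbitrary |
| IV B | same as IV A | phase step | hyperbolic cosecant |
| V | arbitrary | arbitrary | arbitrary |
| VI A | same as IV A | phase step | truncated |
| VI B | nearly matched | finite pulse | truncated |
| VI C | arbitrary | no step (modulator at the mirror) | full or truncated |

*Table I. Assumptions by section. All results hold to all orders in the gain.*

## II. Bloch-Messiah decomposition and perfect squeezers

We write $A(t)$ for the signal annihilation operator and $B(t)$ for the idler creation operator. A twin-beam device acts on the pair $(A,B)$ through a Heisenberg-picture propagator on $L^2(\mathbb R)\oplus L^2(\mathbb R)$,

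$$
S=\begin{pmatrix}U&V\\V'&U'\end{pmatrix},\qquad S^{-1}=JS^\dagger J,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{1}
$$

The second relation expresses the preservation of commutators. It gives $UU^\dagger\ge1$ and $U^\dagger U\ge 1$, and likewise for $U'$, so both diagonal blocks are invertible. It also gives

$$
UV'^\dagger=VU'^\dagger . \tag{2}
$$

In the Bloch-Messiah decomposition [1], the singular values of $V$ are $\sinh r_n$, where the $r_n$ are the two-mode squeezing parameters. The device is *spectrally pure* if $V$ has rank one.

The device is *perfect* if $V\neq0$ and there are modes $f$ and $h$ such that $S$ maps the span of $(f,0)$ and $(0,h)$ to itself and is the identity on its orthogonal complement. A perfect squeezer is therefore pure and mode matched, and it does not apply even a passive transformation to the other modes.

## III. Model of the double pass

We use the model of Refs. [4,20]: lossless, frequency-degenerate type-II down-conversion with linear dispersion and an undepleted classical pump, without self- or cross-phase modulation. In the time domain and in the frame of the pump,

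$$
\begin{aligned}
(\partial_z+\kappa_S\partial_t)\,a_S&=g(z)\beta(t)\,a_I^\dagger,\\
(\partial_z+\kappa_I\partial_t)\,a_I^\dagger&=g(z)\beta^*(t)\,a_S .
\end{aligned} \tag{3}
$$

Here $\kappa_j=1/v_j-1/v_P$, and constant factors are absorbed into the pump envelope $\beta$. The real function $g$ is the poling. It can be a pattern of signs, or the envelope of a quasi-phase-matching grating set by its duty cycle [21].

The crystal ends at a mirror, where the polarizations of signal and idler are swapped. We unfold the path so that the mirror is at $z=0$ and the first pass occupies $z<0$. Let $\kappa_-<\kappa_+$ belong to the fast and slow polarizations, and let the signal be the beam that is fast on the second pass. We define

$$
\Delta=\kappa_+-\kappa_-,\qquad s=\Delta|z|,\qquad \alpha=-\kappa_-/\Delta . \tag{4}
$$

Thus $s$ is the distance from the mirror in units of walk-off time. We regard $g$ as a function of $s$ and absorb $1/\Delta$ into it. SGVM corresponds to $\alpha=1/2$. The pump is matched to the fast polarization for $\alpha=0$ and to the slow one for $\alpha=1$.

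The same pump drives both passes. We write the coupling on the second pass as $g\beta$ and on the first as $-e^{i\chi}g\beta$, so that $\chi=0$ is the dark fringe.

Throughout, $g$ and $\beta$ are bounded and piecewise continuous, and $g$ is integrable. We also assume that the nonlinearity extends to the mirror, $g(0^+)\ne0$. Finite crystals with any pattern $g=\pm1$, as in Ref. [4], are included.

### A. Solving the equations of motion

We remove free propagation by writing $a_S(z,t)=A(z,t-\kappa_Sz)$ and $a_I^\dagger(z,t)=B(z,t-\kappa_Iz)$. This discards only fixed delays. Their round-trip total is the same for both beams, because each makes one fast and one slow pass.

On either pass, Eq. (3) becomes

$$
\partial_s\begin{pmatrix}A\\B\end{pmatrix}
=\begin{pmatrix}0&Q_s\\Q_s^\dagger&0\end{pmatrix}\begin{pmatrix}A\\B\end{pmatrix},
\qquad (Q_sB)(t)=q(t,t-s)B(t-s). \tag{5}
$$

The signal slice $t$ meets the idler slice $t'$ at the position $s=t-t'$, and $q(t,t')$ is the coupling there. We set $q=0$ for $t<t'$. For the first and second passes,

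$$
q_1(t,t')=e^{i\chi}g(s)\,\beta(t'+\alpha s),\qquad q_2(t,t')=g(s)\,\beta(t-\alpha s). \tag{6}
$$

Let $M[q]$ be the propagator of Eq. (5) from $s=0$ to $s=\infty$. If $|q(t,t')|\le m(t-t')$ for a bounded, integrable $m$, its Dyson series converges in norm. Then $M[q]$ obeys Eq. (1) and $\|M[q]^{\pm1}\|\le e^{\|m\|_1}$. The first pass runs towards the mirror, so the double pass is

$$
S=M[q_2]\,M[q_1]^{-1}. \tag{7}
$$

The device of Ref. [4] has $\alpha=1/2$ and $\chi=\pi$. Then $q_1=-q_2$, and $M[-q]=JM[q]J$ gives $S=M[q_2]M[q_2]^\dagger$. This positive operator expresses the mode matching found there.

### B. Properties of the propagator

We need three properties of $M[q]$. They follow from the Volterra structure of Eq. (5), which is familiar from inverse scattering for three-wave interactions [22]. In this subsection $U$ and $V$ are the blocks of $M[q]$.

Each term of the Dyson series is an integral over sequences of points (signal time, idler time). Consecutive points alternately share the signal time and the idler time. The ordering in $s$ then says precisely that the signal time increases and the idler time decreases along the sequence. Hence $U=1+K$, with

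$$
K(t,t_0)=\sum_{\ell\ge1}\int\prod_{j=1}^{\ell}q(t_j,\tau_j)\,q^*(t_{j-1},\tau_j),\qquad t_\ell=t. \tag{8}
$$

The integral runs over $t_1,\dots,t_{\ell-1}$ and $\tau_1,\dots,\tau_\ell$, with $t_0<t_1<\dots<t_\ell$ and $\tau_\ell<\dots<\tau_1$. By the Cauchy-Schwarz inequality, term $\ell$ is at most $\|m\|_2^{2\ell}(t-t_0)^{\ell-1}/(\ell-1)!$ in modulus.

**Behaviour near the diagonal.** We call an operator *causal* if, for every $a$, it maps functions that vanish for $t<a$ to functions with the same property. Both $U$ and $V$ are causal. The compression of $U$ to $t<a$ is the upper-left block of $M[q\,\theta(a-t)]$, where $\theta$ is the unit step. This block is invertible by Sec. II, so $U^{-1}$ is causal too.

For $0<t-t_0\le1$, Eq. (8) gives

$$
K(t,t_0)=\int d\tau\,q(t,\tau)q^*(t_0,\tau)+O(t-t_0). \tag{9}
$$

Let $U_{<t'}$ and $U_{>t'}=1+K_{>t'}$ be obtained by restricting every $\tau_j$ in Eq. (8) to lie below or above $t'$. The ordering of the $\tau_j$ gives $U=U_{<t'}U_{>t'}$. A sequence that starts on the idler slice $t'$ visits only earlier idler slices afterwards, so the kernel of $V$ is $V(\cdot,t')=U_{<t'}\,q(\cdot,t')$.

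The causal operator $\Gamma=U^{-1}V$ therefore has the kernel $\Gamma(\cdot,t')=U_{>t'}^{-1}q(\cdot,t')$, that is,

$$
\Gamma(t,t')+\int_{t'}^{t}dt_0\,K_{>t'}(t,t_0)\,\Gamma(t_0,t')=q(t,t'). \tag{10}
$$

All integration variables in $K_{>t'}$ lie in $[t',t]$. With $b=\sup m$ and $s=t-t'$, this gives $|K_{>t'}|\le b^2s\,e^{b^2s^2}$. By Gronwall's inequality $\Gamma$ is bounded for $s\le1$, and so

$$
\Gamma(t,t')=q(t,t')+O(s^2),\qquad 0<s\le1, \tag{11}
$$

uniformly in $t$. Here and below, relations between kernels hold almost everywhere.

**Factorization.** We divide the half-plane $t>t'$ into the *quadrant* $\mathcal Q=\{t>0>t'\}$ and the *wings* $\mathcal W$, where $t$ and $t'$ have the same sign. A sequence that enters $\mathcal Q$ never leaves it.

Conversely, if a point of $\mathcal W$ and a point of $\mathcal Q$ share a coordinate, the second has the larger $s$. Any sequence in $\mathcal W$ followed by a sequence in $\mathcal Q$ is thus correctly ordered. Writing $1_{\mathcal Q}$ and $1_{\mathcal W}$ for the indicator functions, we obtain

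$$
M[q]=M[q1_{\mathcal Q}]\,M[q1_{\mathcal W}]. \tag{12}
$$

In particular, the wings drop out of Eq. (7) whenever $q_1=q_2$ on $\mathcal W$.

**Stability.** Suppose that $|q|$ and $|\tilde q|$ are both bounded by $m(t-t')$. Duhamel's formula writes $M[q]-M[\tilde q]$ as an integral over $s$ of the difference of the generators, placed between two partial propagators.

We replace each coupling in the partial propagators by $m$ and extend their ranges to all $s$. This bounds the kernel of $M[q]-M[\tilde q]$ pointwise by that of $M[m]\,X\,M[m]$, where the off-diagonal blocks of $X$ are the kernel $|q-\tilde q|$ and its transpose. In the Hilbert-Schmidt norm,

$$
\|M[q]-M[\tilde q]\|_{\rm HS}\le\sqrt2\,e^{2\|m\|_1}\,\|q-\tilde q\|_2 . \tag{13}
$$

By Eq. (1), the inverses satisfy the same bound.

## IV. Analytic Bloch-Messiah decomposition for a pump phase step

We now take $\alpha=0$, $\chi=0$ and the pump

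$$
\beta_0(t)=\begin{cases}1,&t<0,\\ e^{i\varphi},&t>0,\end{cases}\qquad 0<\varphi<2\pi. \tag{14}
$$

The pump amplitude is absorbed into $g$.

The low-gain limit explains this choice. A pair $(t,t')$ is created by the pump slice $t'$ on the first pass and by the pump slice $t$ on the second. The two amplitudes cancel unless the step lies between $t'$ and $t$. What remains is proportional to $g(t-t')\theta(t)\theta(-t')$, which is separable when $g$ is exponential. We now extend this argument to all orders.

### A. Arbitrary poling

Let $M_0$ be the single pass propagator for a constant pump. It commutes with time translations. For fields varying as $e^{-i\omega t}$, Eq. (5) reads

$$
\partial_sA=g(s)e^{i\omega s}B,\qquad \partial_sB=g(s)e^{-i\omega s}A, \tag{15}
$$

and so

$$
M_0(\omega)=\begin{pmatrix}u&v\\v^*&u^*\end{pmatrix},\qquad |u|^2-|v|^2=1 . \tag{16}
$$

We use the same symbol for a function of $\omega$ and the convolution that it defines.

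Let $L_+^2$ and $L_-^2$ be the functions supported on $t>0$ and $t<0$, and let $P$ project onto $L_+^2$. By Sec. III B, the operators $u$, $v$ and $1/u$ preserve $L^2_+$. Their adjoints $u^*$, $v^*$ and $1/u^*$ preserve $L^2_-$.

We introduce the Hankel operator

$$
Z=P\,w\,(1-P),\qquad w=v/u^* . \tag{17}
$$

The function $w$ is continuous, with $|w|\le\tanh\|g\|_1<1$. It vanishes at infinity, because $v$ is the Fourier transform of an integrable function. Hartman's theorem states that a Hankel operator with a continuous symbol is compact [18]. Thus

$$
Z=\sum_n\sigma_n|f_n\rangle\langle h_n|,\qquad f_n\in L^2_+,\quad h_n\in L^2_-,\quad 0<\sigma_n<1, \tag{18}
$$

with orthonormal sets $\{f_n\}$ and $\{h_n\}$.

For $\alpha=0$, the pump phase can be absorbed into the signal on the second pass and into the idler on the first. With $D_S={\rm diag}(\beta_0,1)$ and $D_I={\rm diag}(1,\beta_0)$, we have $M[q_2]=D_SM_0D_S^\dagger$ and $M[q_1]=D_I^\dagger M_0D_I$. The product $D_S^\dagger D_I^\dagger$ multiplies both components by $\beta_0^*=1+(e^{-i\varphi}-1)P$. Therefore

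$$
S=D_S\left[1+(e^{-i\varphi}-1)\,\Pi\right]D_I,\qquad \Pi=M_0PM_0^{-1}. \tag{19}
$$

To find the projection $\Pi$, we write $(a,b)=M_0^{-1}(A,B)$ in two ways:

$$
b=u\,(B-w^*A),\qquad a=(A-vb)/u, \tag{20}
$$

$$
a=u^*(A-wB),\qquad b=(B-v^*a)/u^* . \tag{21}
$$

If $A\in L_+^2$ and $(1-P)B=Z^\dagger A$, Eq. (20) shows that $a,b\in L^2_+$, so $\Pi$ fixes $(A,B)$. If $B\in L^2_-$ and $PA=ZB$, Eq. (21) shows that $a,b\in L^2_-$, so $\Pi$ annihilates $(A,B)$.

These two rules determine $\Pi$. The orthogonal complement of all the vectors $(f_n,0)$ and $(0,h_n)$ is spanned by four kinds of vector:

- $(A,0)$ with $A\in L^2_+$ and $Z^\dagger A=0$, which is fixed;
- $(0,B)$ with $B\in L_+^2$, which is fixed;
- $(A,0)$ with $A\in L^2_-$, which is annihilated;
- $(0,B)$ with $B\in L^2_-$ and $ZB=0$, which is annihilated.

On this complement $\Pi=P$. Since $D_S$ and $D_I$ preserve it, $S=D_S\beta_0^*D_I=1$ there.

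On the span of $(f_n,0)$ and $(0,h_n)$, the projection fixes $(f_n,\sigma_nh_n)$ and annihilates $(\sigma_nf_n,h_n)$. Its matrix is

$$
\Pi_n=\frac1{1-\sigma_n^2}\begin{pmatrix}1&-\sigma_n\\ \sigma_n&-\sigma_n^2\end{pmatrix}. \tag{22}
$$

On the same span $D_S={\rm diag}(e^{i\varphi},1)$ and $D_I=1$. Equation (19) then gives

$$
S_n=\frac1{1-\sigma_n^2}
\begin{pmatrix}1-\sigma_n^2e^{i\varphi}&\sigma_n(e^{i\varphi}-1)\\ \sigma_n(e^{-i\varphi}-1)&1-\sigma_n^2e^{-i\varphi}\end{pmatrix},
\qquad
\sinh r_n=\frac{2\sigma_n}{1-\sigma_n^2}\sin\frac\varphi2 . \tag{23}
$$

This is the Bloch-Messiah decomposition of the double pass. *For every poling, the input and output Schmidt modes coincide and are given by the singular vectors of $Z$. They do not depend on the step height $\varphi$, and all orthogonal modes are unchanged.* Exact mode matching therefore does not require SGVM.

### B. Hyperbolic-cosecant poling

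It remains to make $Z$ have rank one. We choose a bandwidth $\lambda>0$ and a squeezing parameter $R>0$, and set

$$
g(s)=\frac{\lambda}{\sinh(\lambda s+c)},\qquad e^{-c}=\rho\equiv\tanh\frac R2 . \tag{24}
$$

Then $\coth c=\cosh R$, $1/\sinh c=\sinh R$ and $\|g\|_1=R$.

With $\xi=\lambda s+c$, direct differentiation shows that

$$
A=\lambda\coth\xi+i\omega,\qquad B=-\frac{\lambda e^{-i\omega s}}{\sinh\xi} \tag{25}
$$

solves Eq. (15). This solution tends to $(\lambda+i\omega,0)$ as $s\to\infty$. Its value at $s=0$ is therefore $\lambda+i\omega$ times the first column of $M_0^{-1}$, which is $(u^*,-v^*)$. We find

$$
u=\frac{\lambda\cosh R-i\omega}{\lambda-i\omega},\qquad v=\frac{\lambda\sinh R}{\lambda-i\omega}. \tag{26}
$$

In partial fractions,

$$
w=\frac{v}{u^*}=\frac{2\lambda\rho}{\lambda-i\omega}-\frac{\lambda\rho^2\sinh R}{\lambda\cosh R+i\omega}. \tag{27}
$$

The second term preserves $L^2_-$ and does not contribute to $Z$. The first is convolution with $2\lambda\rho\,e^{-\lambda t}\theta(t)$. On the quadrant this kernel factorizes, and so

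$$
Z=\rho\,|f\rangle\langle h|,\qquad f(t)=\sqrt{2\lambda}\,e^{-\lambda t}\theta(t),\qquad h(t)=f(-t). \tag{28}
$$

Inserting $\sigma_1=\rho$ in Eq. (23) gives our main result. *With the pump (14) and the poling (24), the double pass is a perfect inline squeezer for the modes $f$ and $h$, with*

$$
\sinh r=\sinh R\,\sin(\varphi/2). \tag{29}
$$

For $\varphi=\pi$, the broadband operators $\mathcal A=\int dt\,f\,a_S$ and $\mathcal B=\int dt\,h\,a_I$ transform as

$$
\mathcal A\to\mathcal A\cosh R-\mathcal B^\dagger\sinh R,\qquad
\mathcal B\to\mathcal B\cosh R-\mathcal A^\dagger\sinh R, \tag{30}
$$

and every orthogonal mode is unchanged.

The modes depend on neither $R$ nor $\varphi$. Equation (24) fixes the pump power for a given crystal, and the step height tunes the squeezing from zero to $R$. The requirement of a single temporal mode that is consistent across squeezing levels [5,23] is thus met exactly. Since $u(0)=\cosh R$, the largest squeezing equals the continuous-wave squeezing of one pass at the centre frequency.

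## V. Arbitrary pump, poling and group velocities

We return to general $\alpha$, $\chi$, $g$ and $\beta$, and show that the choices of Sec. IV are forced. Subscripts 1 and 2 refer to $M[q_1]$ and $M[q_2]$.

### A. Conditions for spectral purity

By Eqs. (1), (2) and (7), the upper-right block of $S$ is

$$
V_2U_1'^\dagger-U_2V_1'^\dagger=U_2\,C\,U_1'^\dagger,\qquad C=\Gamma_2-\Gamma_1 . \tag{31}
$$

The outer factors are invertible, so the device is spectrally pure exactly when $C$ has rank one. Suppose that $C=|F\rangle\langle H|\neq0$.

Because $C$ is causal, for each $a$ either $F$ vanishes on $t<a$ or $H$ vanishes on $t>a$. Let $t_*$ be the lower end of the support of $F$. Then $H$ vanishes on $t>t_*$, and $t_*$ is finite because $H\ne0$. We move the time origin to $t_*$, so that $C$ vanishes on the wings.

Equations (6) and (11), together with $g(0^+)\neq0$, now give

$$
\beta(t-\alpha s)-e^{i\chi}\beta\big(t-(1-\alpha)s\big)=O(s^2) \tag{32}
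$$

on the wings, for small $s$. Letting $s\to0$ near a time $t\ne0$ at which $\beta$ is continuous and nonzero shows that $e^{i\chi}=1$. If $\alpha=1/2$, this gives $q_1=q_2$ and $C=0$, a contradiction.

For $\alpha\neq1/2$, Eq. (32) says that $\beta(x+y)-\beta(x)=O(y^2)$ away from $x=0$, with $y=(1-2\alpha)s$. We divide by $y$, integrate against a test function and let $y\to0$. The distributional derivative of $\beta$ then vanishes away from the origin. Hence $\beta$ takes a constant value $\beta_<$ for $t<0$ and a constant value $\beta_>$ for $t>0$. These values differ, since otherwise $C=0$.

Next we magnify the corner of the quadrant. By Eq. (11), along any sequence $\epsilon\to0$,

$$
C(\epsilon t,\epsilon t')\to g(0^+)(\beta_>-\beta_<)\,\Xi(t,t'),\qquad
\Xi=\theta(t-\alpha s)-\theta(t'+\alpha s), \tag{33}
$$

for almost all $t>t'$. The limit inherits two properties from $C$. It vanishes on the wings, and on the quadrant it obeys the rank-one identity

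$$
\Xi(t_1,t_1')\,\Xi(t_2,t_2')=\Xi(t_1,t_2')\,\Xi(t_2,t_1'). \tag{34}
$$

If $\alpha<0$ or $\alpha>1$, then $\Xi\ne0$ for $0<t'\ll t$, which violates the first property. If $0<\alpha<1$ and $\alpha\neq 1/2$, then $\Xi\neq0$ near $(1,-1)$ and near $(N,-N)$, while $\Xi=0$ near $(1,-N)$ for large $N$. This violates Eq. (34).

We conclude that *a spectrally pure double pass must operate at the dark fringe, with $\alpha=0$ or $\alpha=1$, and with a pump that is constant apart from one step.* In particular, no pump and no poling make the SGVM double pass exactly pure, at any nonzero gain.

### B. Conditions for a perfect squeezer

Suppose now that $S$ is perfect. Exchanging $\alpha=0$ and $\alpha=1$ exchanges $q_1$ and $q_2$, and so inverts $S$. It is therefore enough to treat $\alpha=0$.

**The step is a pure phase step.** The upper row of $S-1$ has a one-dimensional range, and $M[q_2]-M[q_1]=(S-1)M[q_1]$. Thus the causal operator $K_2-K_1$ has rank at most one.

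By the argument used for $C$, its kernel vanishes whenever both arguments lie on the same side of some fixed time. It therefore vanishes when both are positive and sufficiently small. On the other hand, for $t>t_0>0$, Eq. (9) gives

$$
(K_2-K_1)(t,t_0)=\big(|\beta_>|^2-|\beta_<|^2\big)\int_0^\infty dx\,g(t+x)g(t_0+x)+O(t-t_0). \tag{35}
$$

The integral tends to $\|g\|_2^2>0$ as $t,t_0\to0$, so $|\beta_>|=|\beta_<|$. After absorbing the amplitude into $g$ and a constant phase into the signal, the pump is that of Eq. (14).

**The response has one pole.** Let $k(s)$ be the convolution kernel of $v/u$. It is real, because $g$ is real. The conjugations used in Eq. (19) give $\Gamma_2=\beta_0\,(v/u)$ and $\Gamma_1=(v/u)\,\beta_0$. Hence

$$
C(t,-x)=(e^{i\varphi}-1)\,k(t+x),\qquad t,x>0 . \tag{36}
$$

Since $C$ has rank one, almost every translate $k(\cdot+x)$ is a multiple of $F$ in $L^2(0,\infty)$. As $k$ is bounded near zero, it is square integrable. Translation is continuous in $L^2$, so the same holds for every $x\ge0$, including $x=0$.

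Thus $k$ is an eigenfunction of all translations, and $k(s)=k_0e^{-ps}$ with $p>0$. Moreover $|k_0|/p=|v(0)/u(0)|<1$. We can therefore choose $\lambda$ and $R$ with $\lambda\cosh R=p$ and $\lambda\sinh R=|k_0|$. By Eq. (26), the profile (24), multiplied by the sign of $k_0$, has this same kernel.

**The response determines the poling.** For a constant pump, Eq. (10) reads

$$
g(s)=k(s)+\int_0^sdt_0\,K_{>0}(s,t_0)\,k(t_0). \tag{37}
$$

Let $g$ and $\tilde g$ have the same $k$. In the series (8) for $K_{>0}(s,t_0)$, we replace $g$ by $\tilde g$ one factor at a time. The changed factor is integrated over its variable $\tau_j\in(0,s)$, and the other factors are bounded. Summing the series and using Eq. (37) gives

$$
|g(s)-\tilde g(s)|\le {\rm const}\times\int_0^s|g-\tilde g| \tag{38}
$$

on every bounded interval. Gronwall's inequality yields $g=\tilde g$.

Together with Sec. IV B, this completes the classification. *The double pass is a perfect inline squeezer if and only if it operates at the dark fringe, the pump is group-velocity matched to one polarization, the pump has constant intensity and a single phase step, and the poling times the pump amplitude is $\pm\lambda/\sinh(\lambda s+c)$ for some $\lambda,c>0$.*

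## VI. Robustness of the phase-step squeezer

In this section $g$ is the profile (24), and $S_\infty$ is the perfect squeezer of Sec. IV B.

### A. Finite crystals

Let $g_L$ be $g$ cut off at $s=L$, which corresponds to a physical length $L/\Delta$. Let $S_L$ and $Z_L$ be the resulting propagator and Hankel operator. By Sec. IV A, the input and output modes of $S_L$ are still exactly matched.

As a function of the cutoff, $w$ obeys $\partial_Lw=g(L)(e^{i\omega L}-e^{-i\omega L}w^2)$, by Eq. (15). Since $|w|<1$,

$$
\|Z_L-Z\|\le2\int_L^\infty g\,ds=4\,{\rm artanh}\big(\rho\,e^{-\lambda L}\big). \tag{39}
$$

By Weyl's inequality for singular values, the right-hand side bounds $|\sigma_1-\rho|$ and every $\sigma_n$ with $n\ge2$. Because $\rho<1$, the squeezing of each unwanted mode falls exponentially with $\lambda L$, uniformly in the gain.

We can also bound the total error. By Eq. (12), $S_L=M[e^{i\varphi}g_L1_{\mathcal Q}]\,M[g_L1_{\mathcal Q}]^{-1}$. At fixed $s$, the quadrant contains a range of $t$ of length $s$. For $\lambda L\ge1$, Eq. (13) then gives

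$$
\|S_L-S_\infty\|_{\rm HS}\le2\sqrt2\,e^{3R}\Big(\int_L^\infty s\,g^2ds\Big)^{1/2}
\le6\,e^{3R}\sqrt{1+\lambda L}\;e^{-\lambda L}. \tag{40}
$$

### B. Finite pump pulses

We now allow a finite pulse, a finite rise time $\delta$ and a velocity mismatch $|\alpha|\le1/2$. Let $\beta=E\beta_1$, where $|\beta_1|\le1$ and $\beta_1=\beta_0$ for $|t|>\delta/2$. The envelope $E$ equals one for $|t|\le L/2$ and falls linearly to zero over a time $T$ on each side. Thus $\|E'\|_2^2=2/T$.

We compare the couplings (6) with

$$
\tilde q_1=g_L(s)\,\beta_0(t')\,E\Big(\frac{t+t'}2\Big),\qquad
\tilde q_2=g_L(s)\,\beta_0(t)\,E\Big(\frac{t+t'}2\Big). \tag{41}
$$

These agree on the wings, and $E=1$ wherever they are nonzero in the quadrant. Equation (12) therefore gives $M[\tilde q_2]M[\tilde q_1]^{-1}=S_L$ exactly.

At fixed $s$, the triangle inequality bounds the $L^2(dt)$ norm of $q_j-\tilde q_j$ by

$$
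g(s)\left[2\sqrt\delta+2\sqrt{|\alpha|s}+s\,\|E'\|_2\right]. \tag{42}
$$

The required moments are

$$
\int g^2ds=\lambda(\cosh R-1),\qquad \int s\,g^2ds=\ln\cosh^2\frac R2\le R,\qquad \int s^2g^2ds\le\frac{\pi^2}{6\lambda}. \tag{43}
$$

Combining these with Eqs. (13) and (40), we obtain

$$
\|S-S_\infty\|_{\rm HS}\le6\,e^{3R}\left[\sqrt{\lambda\delta\cosh R}+\sqrt{|\alpha|R}+\frac1{\sqrt{\lambda T}}+\sqrt{1+\lambda L}\;e^{-\lambda L}\right]. \tag{44}
$$

The constants are not optimized. The upper-right block of $S_\infty$ has rank one, so the square of this bound also limits $\sum_{n\ge2}\sinh^2r_n$. This is the total number of pairs generated from vacuum outside the first Schmidt mode.

*At any gain, a finite crystal and a continuous pump pulse of finite energy thus come arbitrarily close to a perfect squeezer, using only two passes.*

### C. Phase step at the mirror

The condition on the pump velocity can be removed by adding an element that the geometry of Sec. V excludes. We leave the pump phase constant and place a lossless modulator at the mirror. It multiplies $a_S$ by $\beta_0^*$ and $a_I$ by $\beta_0$. For $\varphi=\pi$, this is a single sign flip of both beams.

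At the dark fringe, $q_1=q_2\equiv q$ if the pump is a continuous wave or if $\alpha=1/2$. The round trip is then $M[q]\beta_0^*M[q]^{-1}$. Applying the phase steps $D_I$ at the input and $D_S$ at the output gives

$$
D_S\,M[q]\,\beta_0^*\,M[q]^{-1}D_I=M[\beta_0(t)q]\;M[\beta_0(t')q]^{-1}. \tag{45}
$$

For a continuous-wave pump and the profile (24), the right-hand side is $S_\infty$. This gives an exactly perfect squeezer for every pump group velocity.

Under SGVM, with the crystal $g_L$ and a pump envelope $E$, the right-hand side has the couplings (41). It therefore equals $S_L$ for any pulse with $E=1$ on $|t|\le L/2$, whatever the shape of its edges. By Eq. (40), an error $\epsilon$ then requires a walk-off time $L$ and a pump duration of order only $(R+\ln\epsilon^{-1})/\lambda$.

## VII. Conclusion

We have shown that a type-II double pass can be an exactly perfect inline squeezer at any gain. At the dark fringe the two passes cancel everywhere except across a phase step in the pump, and what remains is governed by a Hankel operator. Hyperbolic-cosecant poling gives this operator rank one. The device then squeezes a decaying exponential signal pulse together with a rising exponential idler pulse, and it leaves every other mode unchanged.

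We have also shown that this solution is unique within the model. The SGVM design of Ref. [4] is exactly mode matched but cannot be exactly pure, and exact perfection requires asymmetric group-velocity matching instead.

The design has practical costs. The phase step must be fast compared with $1/(\lambda\cosh R)$, and the peak coupling $g(0)=\lambda\sinh R$ grows with the gain. The cancellation is also sensitive to loss between the passes. A mirror efficiency $\eta$ lets vacuum into the second pass, which adds up to $(1-\eta)\sinh^2R$ photons per mode while the pump is on. Loss therefore favours short pump pulses, whereas Eq. (44) favours long ones. Finding the best compromise, and including group-velocity dispersion, are natural next steps.
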